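\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Var}{Var}

\title[Direct proofs for algebraically coisotropic submanifolds]
{Direct proofs of the Amerik--Campana theorems on algebraically coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

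\begin{abstract}
Let $X$ be an algebraically coisotropic submanifold of a projective holomorphic symplectic manifold $M$. Amerik and Campana proved that the characteristic fibration of $X$ is isotrivial if $K_X$ is semiample. They deduced that, for $M$ Abelian, $X$ is up to isogeny the product of a torus and a Lagrangian submanifold. Their proofs rest on the isotriviality theorems for families over special bases. We give direct proofs which use no moduli spaces, no theory of special varieties and no generic semipositivity. The Abelian case reduces to the vanishing of one Chern class. The semiample case follows from the maximum principle and the Bochner--Kodaira identity.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The characteristic fibration}

Throughout, $M$ is a complex projective manifold of dimension $2n$ with a holomorphic symplectic form $\sigma$, and $X\subset M$ is a closed connected submanifold of codimension $c$. We put $m=n-c$ and write $\perp$ for orthogonality with respect to $\sigma$.

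\begin{definition}
One calls $X$ \emph{coisotropic} if $\cF:=T_X^\perp$ is contained in $T_X$. Then $\cF$ is the kernel of $\sigma|_X$, and it is a regular foliation of rank $c$. If all its leaves are algebraic, $X$ is \emph{algebraically coisotropic}. If $\cF=T_X$, it is \emph{Lagrangian}.
\end{definition}

The leaves of an algebraically coisotropic $X$ are the set-theoretic fibres of a morphism $f\colon X\to B$ onto a normal projective variety of dimension $2m$, the \emph{characteristic fibration}. We call $f$ \emph{isotrivial} if its smooth fibres are isomorphic to each other, and \emph{birationally isotrivial} if Viehweg's variation $\Var(f)$ is zero.

\subsection{The theorems}

For $c=1$, Hwang and Viehweg \cite{HV} showed that an algebraically coisotropic $X$ of general type is a curve, and all non-uniruled examples were classified in \cite{AC17}. The results of Amerik and Campana in arbitrary codimension are the following \cite[Theorems 1.7, 1.8, 1.11 and Corollary 1.9]{AC23}. In each of them, $X\subset M$ is algebraically coisotropic and $F$ is a smooth fibre of $f$.

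\begin{theorem}\label{semiample}
If $K_X$ is semiample, then $\kappa(X)=\kappa(F)$ and $f$ is isotrivial.
\end{theorem}

\begin{theorem}\label{good}
If every smooth fibre of $f$ has a good minimal model, then $\kappa(X)=\kappa(F)$ and $f$ is birationally isotrivial.
\end{theorem}

\begin{remark}
The word used in \cite[Theorem 1.8]{AC23} is ``isotrivial''. The property is obtained there from \cite[Theorem 1.1]{Ta}, whose conclusion is birational isotriviality, so we read it in this sense. We do not claim that the fibres in Theorem~\ref{good} are isomorphic.
\end{remark}

\begin{corollary}\label{gt}
If $X$ is of general type, it is Lagrangian.
\end{corollary}

Indeed, Proposition~\ref{nonvanishing} below gives $\kappa(X)\le\kappa(F)$ with no assumption on the fibres, so that $\dim X\le\dim F$.

For Abelian varieties there is a complete classification.

\begin{theorem}\label{abelian}
Suppose that $M$ is an Abelian variety, with origin chosen on $X$. Replacing $M$ by a finite \'etale cover and $X$ by a component of its preimage, one can write
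\[
M=D\times C\times N\times P,\qquad X=D\times C\times Z,
\]
where $D,C,N,P$ are subtori and $Z$ is a submanifold of $N$, in such a way that:
\begin{enumerate}
\item the restrictions $\sigma_D$, $\sigma_N$ of $\sigma$ to $D$, $N$ are symplectic;
\item $Z$ is Lagrangian in $N$ and generates $N$;
\item $f$ is the projection onto $D$;
\item $\dim C=\dim P$, and if $X$ generates $M$, then $C=P=0$ and $\sigma=\sigma_D\oplus\sigma_N$.
\end{enumerate}
Conversely, let $(D,\sigma_D)$ and $(N,\sigma_N)$ be symplectic Abelian varieties, $Z\subset N$ a Lagrangian submanifold, and $C,P$ Abelian varieties of equal dimension. Then $\sigma_D$ and $\sigma_N$ extend to a symplectic form on $D\times C\times N\times P$ for which $D\times C\times Z$ is algebraically coisotropic.
\end{theorem}

\subsection{Earlier proofs and the present ones}

In \cite{AC23}, Theorem~\ref{abelian} is derived from Theorem~\ref{semiample}. Theorems~\ref{semiample} and~\ref{good} are in turn derived from the isotriviality of families over a special base \cite{AC18,Ta}. That result requires a moduli space for the fibres, a Viehweg--Zuo sheaf coming from this moduli space, and the Campana--P\u aun theorem on orbifold cotangent bundles \cite{CP}.

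For smooth morphisms onto a manifold with torsion canonical bundle, the equality of Kodaira dimensions is also a theorem of Popa and Schnell \cite[Theorem H]{PS}. Their proof uses Hodge modules, \cite{CP}, and singular metrics on direct images. See \cite{Ca} for other bases, and \cite{OAI} for a recent preprint announcing additivity for smooth families in general. None of these results is used here.

We prove Theorem~\ref{abelian} independently of Theorem~\ref{semiample}, and by elementary means. The point is that the translations preserving $X$ permute the leaves transitively. Otherwise, a certain Chern number would be positive because of the Gauss map, and zero because $K_B$ is trivial. A reader interested only in this theorem needs just Lemma~\ref{base} and Section~\ref{sab}.

Theorem~\ref{semiample} takes two steps. First, the maximum principle on $B$ shows that a non-zero pluricanonical form cannot vanish on a leaf. Here we borrow the cyclic cover and the iterated Kodaira--Spencer maps of Viehweg and Zuo \cite{VZ}. A direct bound on Dolbeault representatives replaces logarithmic extensions and the study of degenerating Hodge structures. Second, harmonic theory turns $\bar\sigma^m$ into a holomorphic multivector field which trivializes $f$ locally. This step adapts Enoki's proof of the injectivity theorem \cite{En}; vector fields are obtained from $1$-forms in a related way in \cite{DPS}, under positivity of $-K_X$.

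The outside results needed for these two steps are classical: Yau's theorem, Griffiths' curvature formula and the Bochner--Kodaira identity. Theorem~\ref{good}, and it alone, also uses Kawamata's lower bound for $\kappa(X)$ \cite{Ka}.

\section{Proofs of Theorems~\ref{semiample} and~\ref{good}}

We begin with the local structure of a regular foliation with algebraic leaves, which is given by Reeb stability (see \cite{HV} or \cite[Section 7]{AC18}). Each point of $B$ has a neighbourhood $T/G$, where $T$ is a ball and the holonomy group $G$ is a finite group acting linearly and faithfully. The normalization $X_T$ of $X\times_BT$ is \'etale over $X$, and $f_T\colon X_T\to T$ is a proper submersion with connected fibres. We refer to the $T$ as \emph{charts}; they make $B$ a compact orbifold. Let $B^0\subset B$ be the Zariski open set where the holonomy is trivial. It is smooth, and the fibres over it are the smooth fibres of $f$.

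The next lemma is known (see \cite{Saw} and \cite[Section 2]{AC23}); we include a proof.

\begin{lemma}\label{base}
The form $\sigma|_X$ is the pullback of a symplectic form $\eta$ on the orbifold $B$. In particular, $\eta^m$ trivializes $K_{B^0}$. Moreover, $B\setminus B^0$ has codimension at least $2$.
\end{lemma}

\begin{proof}
On $X_T$, the form $\sigma$ is closed and its kernel is $T_{X_T/T}$. By Cartan's formula it is invariant under vertical vector fields, so it descends to a symplectic form $\eta$ on $T$. This form is $G$-invariant, so the elements of $G$ have determinant $1$. Being of finite order, such an element cannot fix a hyperplane pointwise unless it is the identity.
\end{proof}

Both theorems are obvious when $B$ is a point, so we assume $m>0$ in the rest of this section.

\begin{proposition}\label{nonvanishing}
A non-zero section $s\in H^0(X,kK_X)$, $k\geq1$, does not vanish identically on any leaf. In particular, since $K_X|_F\simeq K_F$, we have $\kappa(X)\le\kappa(F)$.
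\end{proposition}

\begin{proof}
Let $Y$ be a projective resolution of a component of the cyclic cover defined by $s$. It comes with a generically finite surjection $\pi\colon Y\to X$ and a section $t$ of $\pi^*K_X$ such that $t^k=\pi^*s$. Fix K\"ahler forms $\omega$ on $X$ and $\omega_Y$ on $Y$, with integral classes. Choose a dense Zariski open set $U\subset B^0$ over which $g=f\circ\pi$ is smooth. On $U$ we have the Hodge bundles and the Kodaira--Spencer maps
\[
\cE^j=R^jg_*\Omega^{c-j}_{Y/B},\qquad \theta\colon\cE^j\to\Omega^1_U\otimes\cE^{j+1}.
\]
Give $\cE^j$ the $L^2$ metric of harmonic representatives. By Griffiths' formula \cite[Theorem 5.2]{Gr}, applied to each Lefschetz summand, its curvature satisfies
\begin{equation}\label{griffiths}
\langle\Theta(v,\bar v)e,e\rangle=\|\theta_ve\|^2-\|\theta_v^*e\|^2 .
\end{equation}

\smallskip
\emph{Sections of the Hodge bundles.}
Recall that $\theta$ is the connecting map of the sequence
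\[
0\to g^*\Omega^1_U\otimes\Omega^{p-1}_{Y/B}\to
\Omega^p_Y\big/\bigl(g^*\Omega^2_U\wedge\Omega^{p-2}_Y\bigr)\to\Omega^p_{Y/B}\to0,
\qquad p=c-j .
\]
The same sequence for $f_T$, twisted by $K_X^{-1}$, gives on the \emph{whole} chart $T$ sheaves and maps
\[
\cD^j=R^jf_{T*}\bigl(\Omega^{c-j}_{X_T/T}\otimes K_X^{-1}\bigr),\qquad
\rho\colon\cD^j\to\Omega^1_T\otimes\cD^{j+1}.
\]
The form $\eta^m$ identifies $\Omega^c_{X_T/T}$ with $K_X$, hence $\cD^0$ with $\cO_T$. Over $U$, the rule $a\mapsto t\cdot\pi^*a$ maps the twisted sequence for $f_T$ to the sequence for $g$. It therefore induces maps $\psi\colon\cD^j\to\cE^j$ with $\psi\rho=\theta\psi$. The section $e_0=\psi(1)$ of $\cE^0$ does not depend on the chart. It is non-zero, because $t\neq0$ and $\pi$ is generically \'etale. Put
\[
e_j=\theta^j(e_0)=\psi(\rho^j(1))\in H^0\bigl(U,(\Omega_U^1)^{\otimes j}\otimes\cE^j\bigr).
\]
Since $\cE^{c+1}=0$, there is a largest $j$ with $e_j\neq0$. We fix this $j$, so that $\theta e_j=0$.

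\smallskip
\emph{Subharmonicity.}
Integrating $\omega^{c+1}$ along the fibres of the maps $f_T$ gives a K\"ahler form on the orbifold $B$, whose canonical bundle is trivial by Lemma~\ref{base}. By Yau's theorem, a compact K\"ahler orbifold with $c_1=0$ has a Ricci-flat K\"ahler metric (see \cite[Section 6.5]{Jo}). Fix one on $B$, and let $(v_i)$ be a local unitary frame. The trace $\sum_i\Theta(v_i,\bar v_i)$ of the curvature vanishes on $\Omega^1_U$, hence on its tensor powers. So the Bochner formula for the holomorphic section $e_j$, together with \eqref{griffiths} and $\theta e_j=0$, gives
\[
\Delta\|e_j\|^2=\|\nabla e_j\|^2+\sum_i\|\theta_{v_i}^*e_j\|^2\ \ge\ 0\quad\text{on }U .
\]

\smallskip
\emph{A bound.}
We claim that there is a constant $R$ such that
\begin{equation}\label{bound}
\|e_j(b)\|\le R\,\sup_{f^{-1}(b)}|s|^{1/k}\qquad\text{for all }b\in U.
\end{equation}
As $B$ is compact, it is enough to check this over a relatively compact part of a chart $T$. Since $T$ is Stein, each coefficient of $\rho^j(1)$ in the coordinates of $T$ is a class in $H^j(X_T,\Omega^{c-j}_{X_T/T}\otimes K_X^{-1})$. Take a Dolbeault representative, and lift it to a smooth $K_X^{-1}$-valued $(c-j,j)$-form $a$ on $X_T$. The corresponding coefficient of $e_j(b)$ is the Dolbeault class of the restriction of $t\cdot\pi^*a$ to $Y_b=g^{-1}(b)$.

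Now $a$ is bounded over our part of $T$, the differential of $\pi$ is bounded on the compact manifold $Y$, and $|t|=\pi^*|s|^{1/k}$. Moreover, the volume of $Y_b$ is independent of $b$. Hence the $L^2$ norm of $t\cdot\pi^*a$ on $Y_b$ satisfies a bound of the form \eqref{bound}. The harmonic representative has the least norm in its class, and the claim follows.

\smallskip
\emph{Conclusion.}
The function $\|e_j\|^2$ is subharmonic and bounded on $U$. In each chart, the complement of $U$ is a proper analytic subset, hence polar, so the function extends subharmonically across it. By the maximum principle on the compact orbifold $B$, it is constant, and the constant is positive. If $s$ vanished on the leaf over some $b_0\in B$, the right-hand side of \eqref{bound} would tend to $0$ as $b\to b_0$, a contradiction.
\end{proof}

The second step does not involve the symplectic structure.

\begin{proposition}\label{field}
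Let $X$ be a projective manifold such that $kK_X$ is globally generated for some $k\ge2$, and let $\varphi$ be the morphism defined by $|kK_X|$. Let $\tau$ be a holomorphic $p$-form on $X$, $p\geq 1$. Suppose that $\tau|_V\neq0$ for some compact submanifold $V$ which $\varphi$ maps to a point. Then there is a $\xi\in H^0(X,\wedge^pT_X)$ with $\tau(\xi)=1$.
\end{proposition}

\begin{proof}
Let $d=\dim X$ and fix a K\"ahler metric on $X$. A basis $(s_i)$ of $H^0(X,kK_X)$ defines a smooth metric on $K_X$ with curvature $i\Theta\ge0$. For a $(d,p)$-form $u$ with values in $lK_X$, $l\ge1$, the Bochner--Kodaira identity \cite[Chapter VII]{Dem} reads
\[
\|\db u\|^2+\|\db^*u\|^2=\|\db(*u)\|^2+l\int_X\langle i\Theta\wedge\Lambda u,u\rangle ,
\]
where $*$ is the complex linear Hodge star and the integrand is non-negative. Thus $u$ is harmonic if and only if the $(d-p,0)$-form $*u$ is holomorphic and the integrand vanishes identically. Both conditions are preserved when $u$ is multiplied by a holomorphic section of $kK_X$.

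View $s_i\bar\tau$ as a $\db$-closed $(d,p)$-form with values in $(k-1)K_X$, and let $u_i$ be its harmonic representative. The forms $s_ju_i$ and $s_iu_j$ are harmonic and cohomologous, hence equal. The $s_i$ have no common zero, so $u_i=s_iu$ for a single smooth $(0,p)$-form $u$ on $X$. Let $\xi$ be the section of $\wedge^pT_X$ which corresponds to $u$ under the metric. Up to a non-zero constant, $*u_i$ is the contraction of $s_i$ with $\xi$. Therefore $\xi$ is holomorphic, and the function $\tau(\xi)=\langle u,\bar\tau\rangle$ is constant. As $u_i$ is the orthogonal projection of $s_i\bar\tau$ to the harmonic forms,
\[
\|u_i\|^2=\int_X\langle s_iu,s_i\bar\tau\rangle=\tau(\xi)\int_X|s_i|^2 .
\]
Choose $i$ such that $s_i$ has no zero on $V$. If $\tau(\xi)=0$, then $u_i=0$, so $s_i\bar\tau$ is $\db$-exact. Dividing by $s_i$, we find that $\bar\tau|_V$ is $\db$-exact. This is impossible for the conjugate of a non-zero holomorphic form on a compact K\"ahler manifold. So $\tau(\xi)\ne0$, and we rescale $\xi$.
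\end{proof}

\begin{proof}[Proof of Theorem~\ref{semiample}]
Choose $k\ge2$ with $kK_X$ globally generated, and let $\varphi$ be the associated morphism. Then $\varphi(F)=\varphi(X)$. Otherwise, a homogeneous polynomial vanishing on $\varphi(F)$ but not on $\varphi(X)$ would contradict Proposition~\ref{nonvanishing}. Hence
\[
\kappa(F)=\dim\varphi(F)=\dim\varphi(X)=\kappa(X).
\]

Let $V$ be a general fibre of $\varphi$ and let $x\in V\cap F$. Generic smoothness for $\varphi$ and $\varphi|_F$ shows that $V$ is smooth and that $T_xX=T_xV+T_xF$. As $T_xF$ is the kernel of $\sigma|_X$ at $x$, we get $\sigma^m|_V\neq0$. Proposition~\ref{field} provides $\xi\in H^0(X,\wedge^{2m}T_X)$ with $\sigma^m(\xi)=1$.

Near any point of $B^0$, choose coordinates in which $\eta^m=dz_1\wedge\dots\wedge dz_{2m}$. Over this neighbourhood, define holomorphic vector fields $w_1,\dots,w_{2m}$ on $X$ by
\[
\alpha(w_i)=(dz_1\wedge\dots\wedge dz_{i-1}\wedge\alpha\wedge dz_{i+1}\wedge\dots\wedge dz_{2m})(\xi),
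\qquad \alpha\in\Omega^1_X .
\]
Then $dz_l(w_i)=\delta_{il}$, that is, $w_i$ lifts $\partial/\partial z_i$. Since $f$ is proper, composing the flows of the $w_i$ trivializes $f$ near the given point. So $f$ is a holomorphic fibre bundle over the connected manifold $B^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{good}]
Kawamata's theorem \cite[Theorem 1.1, Corollary 1.2]{Ka} concerns a fibration $f'\colon X'\to B'$ of projective manifolds with general fibre $F$. It states that if $\kappa(B')\geq0$ and the geometric generic fibre has a good minimal model, then $\kappa(X')\ge\kappa(F)+\Var(f')$.

We apply it to a smooth birational model of $f$. The form $\eta^m$ is holomorphic in the charts, hence square integrable on $B^0$. It therefore extends to $B'$, and $\kappa(B')\ge0$. The geometric generic fibre is isomorphic, as a scheme, to a very general fibre, so it has a good minimal model. With Proposition~\ref{nonvanishing} we obtain
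\[
\kappa(F)+\Var(f)\le\kappa(X)\le\kappa(F).
\]
As $\kappa(F)\ge0$, this gives $\Var(f)=0$ and $\kappa(X)=\kappa(F)$. By the deformation invariance of plurigenera \cite{Siu}, the equality holds for every smooth fibre.
\end{proof}

\section{Proof of Theorem~\ref{abelian}}\label{sab}

From the previous section we only keep Lemma~\ref{base}. All tangent spaces of an Abelian variety are identified by translation. We use two standard facts about an irreducible subvariety $W$.
\begin{itemize}
\item The tangent spaces at the smooth points of $W$ span the tangent space of the subtorus generated by $W-W$. (Apply generic smoothness to an alternating sum map from a power of $W$ onto this subtorus.)
\item If $W$ is smooth, the intersection of its tangent spaces is the tangent space of its stabilizer. (Integrate the constant vector fields tangent to $W$.)
\end{itemize}

The next lemma expresses the generic finiteness of the conormal Gauss map. This is known, even for singular subvarieties \cite{We}. In the smooth case, the classical argument for the ordinary Gauss map applies (compare \cite[Section 3]{Deb}).

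\begin{lemma}\label{gauss}
Let $V$ be a positive-dimensional connected submanifold of an Abelian variety $L$, with finite stabilizer. There is a dense Zariski open set $U\subset V$ such that $c_j(\Omega^1_V)\cdot W>0$ for every $j$ and every irreducible $j$-dimensional subvariety $W\subset V$ which meets $U$.
\end{lemma}

\begin{proof}
Let $e>0$ be the codimension of $V$. Consider the projectivized conormal bundle
\[
I=\{(x,[\alpha])\in V\times\PP(H^0(L,\Omega^1_L)) : \alpha|_{T_xV}=0\}
\]
and its second projection $\gamma$. Suppose that $\gamma$ is not generically finite. Then every point $(x,[\alpha])$ of $I$ lies on a complete irreducible curve $\Gamma\times\{[\alpha]\}\subset I$. The form $\alpha$ vanishes on $\Gamma$, hence on the non-zero subtorus generated by $\Gamma-\Gamma$. There are only countably many subtori and $I$ is irreducible, so a single non-zero subtorus is annihilated by all conormal vectors. It is then tangent to $V$ everywhere, and stabilizes $V$, a contradiction.

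Let $U$ be the image in $V$ of the dense open set where $\gamma$ is quasi-finite. If $W$ meets $U$, then $\gamma$ is generically finite on the $\PP^{e-1}$-bundle $I|_W$, so that
\[
c_1(\gamma^*\cO(1))^{j+e-1}\cdot I|_W>0 .
\]
This number is the degree on $W$ of the $j$-th Segre class of the conormal bundle $N^*_{V/L}$ \cite[Section 3.1]{Fu}. The total Segre class is $c(N^*_{V/L})^{-1}$, which equals $c(\Omega_V^1)$ because $\Omega^1_L$ is trivial.
\end{proof}

Now let $M$ be Abelian, and let $S$ be the identity component of the stabilizer of $X$. Translations preserve $\sigma$, so $S$ permutes the leaves. Let $C$ be the identity component of the stabilizer in $S$ of some leaf. The map $C\times X\to B$, $(a,x)\mapsto f(a+x)$, contracts one of the sets $C\times\{x\}$, hence all of them by the rigidity lemma. Thus $C$ preserves every leaf, and does not depend on the leaf chosen.

\begin{proposition}\label{transitive}
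For every leaf $F$, we have $X=F+S$.
\end{proposition}

\begin{proof}
Let $q\colon X\to V=X/S$ be the quotient map. The submanifold $V$ of $M/S$ has finite stabilizer. The relative tangent bundle of $q$ is trivial, so $c(\Omega^1_X)=q^*c(\Omega^1_V)$. The images under $q$ of two leaves are equal or disjoint, and they all have dimension $r=c-\dim C$. The action of $C$ gives a trivial subbundle of $\cF$ of corank $r$, whence
\begin{equation}\label{chern}
c_{r+1}(\cF^*)=0 .
\end{equation}

We have to show that $\dim V=r$. Suppose that $\dim V>r$, and let $U\subset V$ be as in Lemma~\ref{gauss}. Choose $b_1,b_2\in B^0$ whose leaves have distinct images in $V$, the first of which meets $U$. Since $B\setminus B^0$ has codimension at least $2$, a general complete intersection of high degree through $b_1$ and $b_2$ is a complete irreducible curve $\Gamma\subset B^0$. The variety $Y=f^{-1}(\Gamma)$ is irreducible, $C$-invariant and of dimension $c+1$. So $W=q(Y)$ has dimension at most $r+1$, and equality holds because $W$ contains two distinct images of leaves. By Lemma~\ref{gauss},
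\begin{equation}\label{positive}
c_{r+1}(\Omega^1_V)\cdot W>0 .
\end{equation}

On the other hand, we have the exact sequence
\[
0\to f^*(\Omega^1_{B^0}|_\Gamma)\to\Omega^1_X|_Y\to\cF^*|_Y\to0 .
\]
Its first term is pulled back from a bundle on a curve, and that bundle has trivial determinant by Lemma~\ref{base}. Its total Chern class is therefore $1$. By \eqref{chern},
\[
q^*c_{r+1}(\Omega^1_V)|_Y=c_{r+1}(\Omega^1_X)|_Y=c_{r+1}(\cF^*)|_Y=0 .
\]
Intersect with $H^{\dim C}$, where $H$ is ample on $Y$. The projection formula gives $c_{r+1}(\Omega^1_V)\cdot W=0$, contradicting \eqref{positive}.
\end{proof}

What remains is linear algebra. In it, a subtorus and its tangent space are denoted by the same letter.

\begin{proof}[Proof of Theorem~\ref{abelian}]
Let $F$ be the leaf through the origin and $A$ the subtorus it generates. Since $X=F+S$ and $T_{x+s}X=T_xX$ for $s\in S$, we have
\[
S=\bigcap_{x\in F}T_xX=\bigcap_{x\in F}(T_xF)^\perp=A^\perp .
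\]
Next, $S\cap A=C$ as vector spaces. The inclusion $C\subset S\cap A$ is clear. Conversely, a vector $v\in S\cap A$ is orthogonal to $A+S$, which contains every $T_xX$. So $v\in(T_xX)^\perp=T_xF$ for all $x\in F$, and $v\in C$.

By Poincar\'e reducibility, choose subtori $D,N,P$ such that, on tangent spaces,
\[
S=D\oplus C,\qquad A=C\oplus N,\qquad M=(S+A)\oplus P .
\]
Pull back by the isogeny $D\times C\times N\times P\to M$, and replace $X$ and $F$ by the components of their preimages through the origin. The leaf $F$ is $C$-invariant and generates $C\times N$. Hence $F=C\times Z$ for a submanifold $Z$ generating $N$. Then $X=F+S=D\times C\times Z$, and the leaves are the translates of $F$ by $D$. This proves (3).

Since $S=A^\perp$, the kernel of $\sigma$ on $S$ and its kernel on $A$ both equal $S\cap A=C$. So $\sigma$ is non-degenerate on the complements $D$ and $N$, which is (1). As $N$ is orthogonal to $D\oplus C$, the orthogonal of $T_zZ$ in $N$ is
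\[
N\cap(D\oplus C\oplus T_zZ)^\perp=N\cap(C\oplus T_zZ)=T_zZ ,
\]
which gives (2). The equality $\dim S+\dim A=\dim M$ says that $\dim C=\dim P$. If $X$ generates $M$, then $P=0$, so $C=0$; and $\sigma=\sigma_D\oplus\sigma_N$ because $D\perp N$. This is (4).

For the converse, take linear coordinates $x_i$ on $C$ and $y_i$ on $P$, and set
\[
\sigma=\sigma_D\oplus\sigma_N\oplus\sum_i dx_i\wedge dy_i .
\]
The orthogonal of $D\oplus C\oplus T_zZ$ is $C\oplus T_zZ$. So $D\times C\times Z$ is coisotropic, and its leaves are the algebraic submanifolds $\{d\}\times C\times Z$.
\end{proof}

\end{document}
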